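\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\TS}{\mathsf{T_{\!1}S}}
\newcommand{\cf}{\mathrm{cf}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\title[$6$-Shelah and $8$-Shelah groups]{Non-polybounded absolutely closed $6$-Shelah and $8$-Shelah groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A group $G$ is $n$-Shelah if $A^n=G$ for all $A\subseteq G$ with $|A|=|G|$. For an infinite cardinal $\kappa$ with $\kappa^+=2^\kappa$, we prove that an $n$-Shelah group of cardinality $\kappa^+$ exists if and only if $n\ge 6$. In ZFC we construct a torsion-free $8$-Shelah group of cardinality $\kappa^+$ for every infinite regular $\kappa$. The exponents known before were $36$ and $10120$, respectively. Our groups are simple, absolutely $\TS$-closed and not polybounded. Under the Proper Forcing Axiom, no group of cardinality $\w_1$ is $6$-Shelah and no torsion-free one is $7$-Shelah.
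\end{abstract}
\maketitle

\section{Introduction}

For a subset $A$ of a group, put $A^n=\{a_1\cdots a_n:a_1,\dots,a_n\in A\}$. We say that a group $G$ is
\begin{itemize}
\item {\em J\'onsson} if no proper subgroup of $G$ has cardinality $|G|$;
\item {\em $n$-Shelah} if $A^n=G$ whenever $A\subseteq G$ and $|A|=|G|$.
\end{itemize}
An $n$-Shelah group is J\'onsson and $(n+1)$-Shelah. So the natural problem is to find the least $n$ for which an infinite $n$-Shelah group exists.

Assuming $\kappa^+=2^\kappa$, Shelah \cite{Shelah} constructed a $6640$-Shelah group of cardinality $\kappa^+$. Under the same assumption Banakh \cite{Ban} lowered the exponent to $36$. His paper also records two negative results: a countably infinite group is never $n$-Shelah (Protasov), and an infinite group is never $3$-Shelah (Cornulier). It asks whether $3$ can be replaced by $4$. In ZFC, Corson, Olshanskii and Varghese \cite{COV} found a group of cardinality $\w_1$ that is boundedly generated by each uncountable subset, with a bound depending on the subset. Po\'or and Rinot \cite{PR} then obtained in ZFC a $10120$-Shelah group of cardinality $\kappa^+$ for every infinite regular $\kappa$.

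Banakh's group has further properties, which come from the theory of categorically closed semigroups \cite{BB}. A group $G$ is
\begin{itemize}
\item {\em absolutely $\TS$-closed} if its image under any homomorphism to a $T_1$ topological semigroup is closed;
\item {\em projectively $\TS$-discrete} if each such image is discrete.
\end{itemize}
Sets of the form $\{x\in G:c_0xc_1\cdots xc_m=b\}$, where $m\ge1$ and $b,c_0,\dots,c_m\in G$, are called {\em algebraic}. A set covered by finitely many of them is {\em polybounded in $G$}, and the group $G$ is {\em polybounded} if it is polybounded in itself. The $36$-Shelah group of \cite[Theorem 1.1]{Ban} is absolutely $\TS$-closed but not polybounded. Our first two theorems keep these properties.

\begin{theorem}\label{t:6}
Let $\kappa$ be an infinite cardinal with $\kappa^+=2^\kappa$. Every group of cardinality $\le\kappa$ without involutions is a malnormal subgroup of a $6$-Shelah group of cardinality $\kappa^+$ which is simple, absolutely $\TS$-closed, projectively $\TS$-discrete and not polybounded.
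\end{theorem}

\begin{theorem}[ZFC]\label{t:8}
Let $\kappa$ be an infinite regular cardinal. Every torsion-free group of cardinality $\le\kappa$ is a malnormal subgroup of a torsion-free $8$-Shelah group of cardinality $\kappa^+$ which is simple, absolutely $\TS$-closed, projectively $\TS$-discrete and not polybounded.
\end{theorem}

In \cite{Ban} the embedded group is arbitrary, but for the exponent $6$ involutions have to be excluded, see Proposition~\ref{p:inv}. The next two theorems concern the sharpness of the exponents.

\begin{theorem}[ZFC]\label{t:5}
An infinite group whose cardinality is regular or strong limit is not $5$-Shelah.
\end{theorem}

\begin{theorem}\label{t:7}
Assume the Proper Forcing Axiom {\rm(PFA)}. Then no group of cardinality $\w_1$ is $6$-Shelah, and every $7$-Shelah group of cardinality $\w_1$ satisfies the identity $x^7=e$.
\end{theorem}

\begin{corollary}
\begin{enumerate}
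\item If $\kappa^+=2^\kappa$, then an $n$-Shelah group of cardinality $\kappa^+$ exists if and only if $n\ge6$.
\item Under {\rm GCH}, an infinite $n$-Shelah group exists if and only if $n\ge 6$.
\item If {\rm PFA} is consistent, then {\rm ZFC} proves the existence of a torsion-free $n$-Shelah group of cardinality $\w_1$ if and only if $n\ge8$.
\end{enumerate}
\end{corollary}

Two matters remain unsettled: the lower bound at singular cardinals that are not strong limit, and the existence in ZFC of a $6$-Shelah group of some infinite cardinality.

The scheme of iterated amalgamation over malnormal subgroups is Shelah's \cite{Shelah}. The relations that make small sets polybounded, and the deduction of the topological properties from them, are taken from \cite{Ban}. Steering the construction in ZFC by a subadditive function and a strong coloring is the idea of \cite{PR}. The small exponents come from the relations
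$$xaxbxd=c\qquad\text{and}\qquad (xa)(xa)b(xa)d=c.$$
They are too short for the small cancellation condition $C'(\frac16)$, so we treat them with non-positively curved complexes of groups. Such complexes were applied to small cancellation quotients by Gromov and Martin, see \cite{Martin}.

Sections~\ref{s:complexes} and \ref{s:mal} contain the geometric tools. Section~\ref{s:AL} has three amalgamation lemmas, which are iterated in Section~\ref{s:EL}. Theorems~\ref{t:6} and \ref{t:8} are proved in Sections~\ref{s:6} and \ref{s:8}, and Theorems~\ref{t:5} and \ref{t:7} in Section~\ref{s:lower}. Section~\ref{s:final} lists open problems.

\section{Preliminaries}

The identity of a group is denoted by $e$. Each ordinal has a unique form $2\xi+\e$ with $\e\in\{0,1\}$, and it is {\em even} if $\e=0$. An increasing transfinite sequence of sets is {\em continuous} if its terms at limit ordinals are the unions of the earlier terms.

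A subgroup $H\le G$ is {\em malnormal} if $H\cap xHx^{-1}=\{e\}$ for all $x\in G\setminus H$. Malnormality is transitive and passes to unions of chains.

\begin{lemma}\label{l:basic}
Let $H$ be malnormal in $G$ and $x\in G\setminus H$.
\begin{enumerate}
\item If $uxv=u'xv'$ with $u,v,u',v'\in H$, then $u=u'$ and $v=v'$.
\item No element of $H\setminus\{e\}$ commutes with $x$. In particular, $x^k\in H$ implies $x^k=e$.
\item If $G$ has no involutions, then $H\cap xHx=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) are immediate. If $h\in H$ and $xhx\in H$, then $(xh)^2\in H$, so $xh$ is an involution by (2).
\end{proof}

A {\em malnormal chain} in $G$ is a continuous increasing sequence $(G_\alpha)$ of malnormal subgroups with union $G$. The {\em level} of $x\in G$ is $\ell(x)=\min\{\alpha:x\in G_\alpha\}$. If $\ell(x)\ne\ell(y)$, then $\ell(xy)=\max\{\ell(x),\ell(y)\}$. By Lemma~\ref{l:basic}(2), commuting nontrivial elements have the same level.

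The next lemma isolates an argument of \cite[\S8]{Ban}, which in turn uses \cite{BB}.

\begin{lemma}\label{l:top}
Let $G$ be an $n$-Shelah group of cardinality $\kappa^+$ with a malnormal chain $(G_\alpha)_{\alpha<\kappa^+}$. Suppose that each $G_\alpha$ has cardinality $\le\kappa$ and is polybounded in $G$. Then $G$ is simple, projectively $\TS$-discrete and absolutely $\TS$-closed.
\end{lemma}

\begin{proof}
A nontrivial normal subgroup lies in no $G_\alpha$, so it has cardinality $\kappa^+$ and equals $G$. Hence a non-constant homomorphism from $G$ to a semigroup is injective, and it suffices to consider a $T_1$ topological semigroup $Y$ containing $G$.

Given $y\in Y$, choose $c\in G\setminus\{y^n\}$ and an open set $U\ni y$ with $c\notin U^n$. Then $|U\cap G|\le\kappa$, so $U\cap G\subseteq G_\alpha$ for some $\alpha$. For $y=e$ and $g\in G\setminus G_\alpha$, this shows that the set $(U\cap G)\cap g(U\cap G)g^{-1}=\{e\}$ is open in $G$. So $G$ is discrete.

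If $y\in\overline G$, then $y\in\overline{G_\alpha}$. Thus $y$ is in the closure of an algebraic set and satisfies its equation $c_0yc_1\cdots yc_m=b$. Take an open set $O$ with $O\cap G=\{b\}$ and a neighborhood $V$ of $y$ with $c_0Vc_1\cdots Vc_m\subseteq O$. Fixing the first $m-1$ variables in $V\cap G$ and varying the last one, we see that $V\cap G$ is a singleton. As $Y$ is $T_1$, we get $y\in G$.
\end{proof}

\section{Complexes of groups}\label{s:complexes}

We need a special case of the theory in \cite[Chapter III.$\mathcal C$]{BH}. A {\em polygonal complex of groups} consists of:
\begin{itemize}
\item a connected graph of groups, with vertex groups $G_v$, edge groups $G_f$, and a positive length for each edge;
\item a family of convex Euclidean polygons, each glued along a closed edge path $f_1\cdots f_m$, isometrically on each side;
\item for the corner of a polygon between $f_i$ and $f_{i+1}$, a {\em label} $g_i$ in the group of the vertex at that corner;
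\item for each polygon, a group. This group is trivial unless all labels of the polygon equal $e$, in which case it may be a common subgroup of the groups of the sides.
\end{itemize}
The {\em fundamental group} of the complex is the quotient of the fundamental group of the graph of groups by the relations $f_1g_1\cdots f_mg_m=e$, one for each polygon.

The {\em link} at a vertex $v$ is the following metric graph. Its vertices are the pairs $(f,gG_f)$, where $f$ is an end of an edge at $v$ and $g\in G_v$. Consider a corner at $v$ between $f_i$ and $f_{i+1}$, with label $g_i$, of a polygon with group $B$. For every coset $gB\in G_v/B$ it gives an edge from $(f_i,gG_{f_i})$ to $(f_{i+1},gg_iG_{f_{i+1}})$, whose length is the angle of the corner.

Call the complex {\em non-positively curved} if its cells have finitely many isometry types and no link has an embedded cycle of length $<2\pi$. The following is the developability theorem \cite[Theorem III.$\mathcal C$.4.17]{BH}, combined with the link condition \cite[Chapter II.5]{BH}.

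\begin{lemma}\label{l:develop}
The fundamental group $M$ of a non-positively curved polygonal complex of groups acts by cellular isometries on a complete {\rm CAT(0)} polygonal complex $X$, whose quotient is the given complex of groups. In particular, the groups of the cells embed in $M$, the stabilizers of the cells of $X$ are their conjugates and fix these cells pointwise, and the links of $X$ are the graphs described above.
\end{lemma}

We also use some standard facts on complete CAT(0) spaces \cite[Chapters II.1, II.2]{BH}. Geodesics are unique, and local geodesics are geodesics. The fixed set of an isometry is convex, and it is nonempty if the isometry has finite order. The angles of a geodesic quadrilateral add up to at most $2\pi$.

\section{The malnormality in amalgams}\label{s:mal}

In this section and the next one, $L$ and $K$ are groups without involutions, and the subgroup $H=L\cap K$ is malnormal in $L$. A group $M$ that contains $L$ and $K$ and is generated by them is an {\em admissible amalgam of $L$ and $K$ over $H$} if
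\begin{itemize}
\item[(A1)] $L\cap K=H$ in $M$, and each element of finite order is conjugate into $L\cup K$;
\item[(A2)] $K$ is malnormal in $M$, and if $H$ is malnormal in $K$, then $L$ is malnormal in $M$;
\item[(A3)] $l_1k_1l_2k_2\ne e$ for all $l_1,l_2\in L\setminus H$ and $k_1,k_2\in K\setminus H$.
\end{itemize}
These conditions imply the following one, and also its version with $L$ and $K$ interchanged.
\begin{itemize}
\item[(A4)] If $u,v\in L\setminus H$ and $u=k_1vk_2$ with $k_1,k_2\in K$, then $k_1,k_2\in H$. Consequently, $L\cap KvK=HvH$ for every $v\in L$.
\end{itemize}
Indeed, one of $k_1,k_2$ belongs to $H$ by (A3), and then the other belongs to $L\cap K$.

\begin{lemma}\label{l:admissible}
Consider a non-positively curved polygonal complex of groups that has vertices $v_L,v_K$ with groups $L,K$, joined by an edge $f$ with group $H$. Suppose that its fundamental group $M$ is generated by $L\cup K$, and that the following hold.
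\begin{enumerate}
\item All other cells have trivial groups, with one permitted exception: a triangle $v_Lv_Kv_P$ with side $f$ and trivial labels, where $v_P$ carries a torsion-free group $P$, while the triangle and its other two sides carry a group $B\le H$ that is malnormal in $P$.
\item In the links at $v_L$ and $v_K$, distinct vertices $(f,gH)$ are at distance $\ge2\pi/3$.
\end{enumerate}
Then $M$ is an admissible amalgam.
\end{lemma}

\begin{proof}
Let $X$ be given by Lemma~\ref{l:develop}. Identify $f$, and the exceptional triangle if there is one, with lifts to $X$ that have the named groups as stabilizers. An element of $L\cap K$ fixes the geodesic $f$, so it lies in $H$. An element of finite order fixes a vertex. This proves (A1).

A relation violating (A3) gives a geodesic quadrilateral with sides $f$, $l_1f$, $l_1k_1f$, $l_1k_1l_2f$. By (2) its angles are at least $2\pi/3$, which is impossible.

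Every edge of $X$ with nontrivial stabilizer has the form $mf'$, where $m\in M$ and $f'$ is $f$ or another side of the exceptional triangle. Assign to this edge the vertex $mv_K$. This is well defined because the stabilizer of $f'$ lies in $K$. Suppose that $g\ne e$ fixes two edges $mf'$ and $m'f''$ with a common vertex $mv=m'v$, where $v\in\{v_K,v_L,v_P\}$. Then $m^{-1}m'$ lies in $K$, $L$ or $P$, respectively. In the last two cases malnormality gives $m^{-1}m'\in H$ or $m^{-1}m'\in B$. So both edges are assigned the same vertex. The fixed set of $g$ is a connected subcomplex, and hence it contains at most one vertex of the orbit $Mv_K$. This means that $K$ is malnormal in $M$. The second half of (A2) is symmetric.
\end{proof}

Taking no polygons, we see that the free amalgam $L*_HK$ is admissible.

\section{Three amalgamation lemmas}\label{s:AL}

A family of group elements is {\em $H$-separated} if its members lie in pairwise distinct double cosets $HgH$, none of which is $H$. By Lemma~\ref{l:basic}(3), the pair $(x,x^{-1})$ is $H$-separated for every $x\in L\setminus H$.

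The first two lemmas use the same complex. Let $T\subseteq L$ be a set for which the family $T^\pm=(t^\e)_{t\in T,\,\e=\pm1}$ is $H$-separated. Fix $m\ge3$ and a set $R$ of words $t_1k_1\cdots t_mk_m$ with $t_i\in T$ and $k_i\in K$. Start with the edge $f$ from $v_K$ to $v_L$ and attach the following cells, all with trivial groups:
\begin{itemize}
\item for each $t\in T$, a loop $f_t$ of length $1$ at $v_K$;
\item for each $t\in T$, an isosceles triangle along $ff^{-1}f_t^{-1}$, with angle $2\pi/3$ and label $t$ at $v_L$, and with angles $\pi/6$ and labels $e$ at $v_K$;
\item for each word in $R$, a regular $m$-gon along $f_{t_1}\cdots f_{t_m}$ with labels $k_1,\dots,k_m$.
\end{itemize}
The triangles impose the relations $f_t=t$, so the fundamental group is $(L*_HK)/\langle\!\langle R\rangle\!\rangle$.

The link at $v_L$ has vertex set $L/H$. It has an edge of length $2\pi/3$ from $gH$ to $gtH$ for each $(g,t)\in L\times T$. Since $T^\pm$ is $H$-separated and $H$ is malnormal, there are no loops or multiple edges. So all its cycles have length $\ge2\pi$.

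The link at $v_K$ has vertices $kH$, $(k,t,\mathrm{in})$ and $(k,t,\mathrm{out})$, where $k\in K$ and $t\in T$. {\em Short} edges of length $\pi/6$ join $kH$ to $(k,t,\mathrm{in})$ and to $(k,t,\mathrm{out})$. They form disjoint stars centered at the cosets. Each corner $t_ik_it_{i+1}$ of a word in $R$ gives, for every $k\in K$, a {\em long} edge of length $\pi-2\pi/m$ from $(k,t_i,\mathrm{in})$ to $(kk_i,t_{i+1},\mathrm{out})$.

Conditions (1) and (2) of Lemma~\ref{l:admissible} clearly hold. So the quotient is admissible as soon as the link at $v_K$ has no cycle of length $<2\pi$.

\begin{lemma}\label{l:cover}
If $T=\{t_1,\dots,t_{12}\}\subseteq L$ and $T^\pm$ is $H$-separated, then there is an admissible amalgam in which $t_1gt_2g\cdots t_{12}g=e$ for all $g\in K\setminus H$.
\end{lemma}

\begin{proof}
Let $R$ consist of these words. Long edges have length $5\pi/6$, join distinct stars, and are determined by their endpoints. So a cycle has at least three long edges, or two long edges and at least two short ones. In both cases its length is $\ge2\pi$.
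\end{proof}

An {\em alternating word} in $u_1,u_2,u_3$ is a nonempty word $u_{i_1}^{\e}u_{i_2}^{-\e}u_{i_3}^{\e}\cdots$, where $\e=\pm1$ and neighboring indices are distinct. A triple $(u_1,u_2,u_3)$ is {\em $H$-Sidon} if
\begin{itemize}
\item[(S1)] no alternating word of length $\le4$ has its value in $H$;
\item[(S2)] if $w,w'$ are alternating words of total length $\le3$ and $whw'h'=e$ with $h,h'\in H$, then $w,w'$ are mutually inverse letters and $h=h'=e$.
\end{itemize}

\begin{lemma}\label{l:six}
If $x\in L\setminus H$ and $(u_1,u_2,u_3)$ is an $H$-Sidon triple in $K$, then there is an admissible amalgam in which $xu_1xu_2xu_3=e$.
\end{lemma}

\begin{proof}
Let $T=\{x\}$ and $R=\{xu_1xu_2xu_3\}$. Suppose that an embedded cycle in the link at $v_K$ passes through $p$ cosets and has $q$ long edges. Then $q\ge\max\{p,1\}$, and the cycle has length $(p+q)\pi/3$. A path of long edges without backtracking multiplies the coordinate $k$ by an alternating word.

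Assume that $p+q\le5$, so that $p\le2$. If $p=0$, then $q$ is even, because long edges join in-vertices to out-vertices. Thus $p\le1$ implies $q\le4$, contrary to (S1). If $p=2$, then $q\le3$, and we obtain a relation $whw'h'=e$ as in (S2). Its conclusion says that the cycle enters and leaves a coset along the same short edge. This is a contradiction.
\end{proof}

For any subgroup $H'$, call an element $u$ {\em $H'$-generic} if $H'\cap uH'u^{-1}=\{e\}$ and $H'\cap uH'u=\emptyset$. In this case $u\notin H'$, and a relation $u^\e gu^\delta g'=e$ with $\e,\delta=\pm1$ and $g,g'\in H'$ forces $\delta=-\e$ and $g=g'=e$.

\begin{lemma}\label{l:Sidon}
Let $u_1,u_2,u_3\in K$.
\begin{enumerate}
\item If each $u_k$ is $H_k$-generic, where $H_k=\langle H\cup\{u_i:i<k\}\rangle$, then the triple is $H$-Sidon.
\item If the triple is $H$-Sidon, then it is $L$-Sidon in every admissible amalgam.
\end{enumerate}
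\end{lemma}

\begin{proof}
(1) Since $u_k\notin H_k$, no alternating word of length $1$ or $2$ has its value in $H$. Consider a relation as in (S1) or (S2), and let $k$ be the largest index in it. The letter $u_k^{\pm1}$ occurs at most twice, and it cannot occur just once. So the relation has the cyclic form $u_k^\e gu_k^\delta g'=e$ with $g,g'\in H_k$. Hence $\delta=-\e$ and $g=g'=e$. In (S1) this is impossible, because an alternating word of length $1$ or $2$ stands between the two occurrences. In (S2) a third letter would put $g$ or $g'$ into some $Hu_i^{\pm1}H$, which does not contain $e$. So there is no third letter, and $h=h'=e$.

(2) Condition (S1) is preserved by (A1), and (S2) by (A4).
\end{proof}

For an element $x$ and a subgroup $B$, let $\Sigma(x,B)$ be the family consisting of $x$, $x^{-1}$ and the elements $x^{-1}bx$ for $b\in B\setminus\{e\}$.

\begin{lemma}\label{l:eight}
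Suppose that $H$ is malnormal in both $L$ and $K$. Let $p,q\in H$ freely generate a free group $B$. Let $x\in L$ and $a\in K$ be such that each of the families $\Sigma(x,B)$ and $\Sigma(a^{-1},B)$ is $H$-separated. Then there is an admissible amalgam in which $(xa)^2p(xa)q=e$.
\end{lemma}

\begin{proof}
The group $P=\langle p,q,y\mid y^2pyq\rangle$ is free on $p,y$. Define $\varphi:P\to\IZ/3\IZ$ by $\varphi(p)=0$ and $\varphi(y)=1$. Its kernel $N$ has the basis $p$, $ypy^{-1}$, $y^2py^{-2}$, $y^3$. Nielsen transformations turn it into the basis
$$p,\qquad y^2py=q^{-1},\qquad ypy^{-1},\qquad y^3p=yq^{-1}y^{-1}.$$
So we may identify $B$ with $\langle p,q\rangle\le P$, and then
\begin{equation}\label{eq:N}
N=B*yBy^{-1}.
\end{equation}
A free factor is malnormal and meets the conjugates of the other factor trivially. Each element of $P\setminus N$, or its inverse, belongs to $Ny$. Therefore $B$ is malnormal in $P$.

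Take vertices $v_L,v_K,v_P$ with groups $L,K,P$, an edge $v_Lv_K$ with group $H$, and edges $v_Kv_P$, $v_Pv_L$ with group $B$. Attach two equilateral triangles along the path $v_Pv_Lv_Kv_P$. The first has group $B$ and trivial labels. The second has trivial group and labels $x,a,y^{-1}$ at $v_L,v_K,v_P$. The fundamental group is the quotient of $L*_HK$ by the required relation. The three links are bipartite graphs with edges of length $\pi/3$. By Lemma~\ref{l:admissible}, it remains to exclude cycles with two or four edges.

In the link at $v_L$, the edges at $gB$ lead to $gH$ and to the cosets $gbxH$, where $b\in B$. Hence an oriented non-backtracking path of two edges between cosets of $H$ is an $L$-translate of one of the following model paths: from $H$ to $xH$, from $H$ to $x^{-1}H$, or from $H$ to $x^{-1}bxH$ with $b\in B\setminus\{e\}$. Since $\Sigma(x,B)$ is $H$-separated, the endpoints of a path are distinct and determine its model. Two paths with the same endpoints thus differ by an element of $L$ that fixes two distinct cosets of $H$. This element is trivial by malnormality. So there are no cycles with two or four edges. The link at $v_K$ is treated in the same way, with $a^{-1}$ in place of $x$.

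The link at $v_P$ has vertices $(L,gB)$ and $(K,gB)$, where $g\in P$. Edges of the first kind join $(L,gB)$ to $(K,gB)$ and form a matching. Edges of the second kind, one for each $g\in P$, join $(L,gB)$ to $(K,gyB)$. They form a forest, consisting of copies of the Bass--Serre tree of \eqref{eq:N}. Map the link to the hexagon $\IZ/6\IZ$ by $(K,gB)\mapsto2\varphi(g)$ and $(L,gB)\mapsto2\varphi(g)+1$. The image of a non-backtracking path changes direction exactly between consecutive edges of the second kind. A cycle with two or four edges would contain an edge of the first kind, and so its image would have total displacement $\pm2$ or $\pm4$. Such a path in the hexagon is not closed.
\end{proof}

The hypothesis of Lemma~\ref{l:eight} will be obtained from free amalgams.

\begin{lemma}\label{l:free}
Let $M=L*_HK$ and $x\in L\setminus H$.
\begin{enumerate}
\item If $B\le K$ and $\Sigma(x,B\cap H)$ is $H$-separated, then $\Sigma(x,B)$ is $K$-separated in $M$.
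\item If $k\in K\setminus H$, then $xk$ lies in no algebraic set whose constants belong to $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The family $\Sigma(x,B\cap H)$ is $K$-separated by (A4). For $b\in B\setminus H$, the reduced word $x^{-1}bx$ has two syllables from $L\setminus H$, so it lies outside $KLK$. Suppose that $kx^{-1}bxk'=x^{-1}b'x$, where $b,b'\in B\setminus H$ and $k,k'\in K$. The normal form theorem gives $k,k'\in H$, $kx^{-1}\in x^{-1}H$ and $xk'\in Hx$. By malnormality $k=k'=e$, and hence $b=b'$.

(2) For $c_0,\dots,c_m\in H$, the element $c_0(xk)c_1\cdots(xk)c_m$ has reduced length $2m$.
\end{proof}

\section{An embedding lemma}\label{s:EL}

Let $(H_i)_{i\le\mu}$ be a continuous increasing sequence of groups without involutions, with $H_0=\{e\}$. A {\em tower} over it is a continuous increasing sequence of groups $(L_i)_{i\le\mu}$ such that $L_0$ is free on a set $T$ of twelve generators, and each $L_{i+1}$ is an admissible amalgam of $L_i$ and $H_{i+1}$ over $H_i$.

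\begin{lemma}\label{l:tower}
In any tower the following hold for $i\le j\le\mu$.
\begin{enumerate}
\item The group $L_j$ is generated by $H_j\cup T$ and has no involutions. It is torsion-free if $H_j$ is.
\item $H_j$ is malnormal in $L_j$.
\item $L_i\cap H_j=H_i$, and each $H_i$-separated family in $L_i$ is $H_j$-separated in $L_j$. In particular, $T^\pm$ is $H_j$-separated.
\item If $H_k$ is malnormal in $H_{k+1}$ whenever $i\le k<j$, then $L_i$ is malnormal in $L_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use induction on $j$. The successor step is given by (A1), (A2) and (A4). A failure at a limit stage would involve finitely many elements, and so it would occur at an earlier stage.
\end{proof}

Thus the standing assumptions of Section~\ref{s:mal} hold at every stage of the construction of a tower. We can always continue with a {\em free step}, which uses the free amalgam, or with a {\em covering step}, which uses Lemma~\ref{l:cover}. A covering step puts $H_{i+1}\setminus H_i$ into the algebraic set
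$$W_T=\{g:t_1gt_2g\cdots t_{12}g=e\}.$$
We may also use Lemma~\ref{l:six} or \ref{l:eight} when its hypotheses hold. Towers will be built in pairs, so that at each step at least one tower of the pair makes a covering step. In this way the short relations and the covering relations never occur in the same amalgam.

\section{A $6$-Shelah group}\label{s:6}

Here we prove Theorem~\ref{t:6}. Let $G_0$ be the free product of the given group and a free group of rank $\kappa$. The given group is malnormal in $G_0$. Since $\kappa^+=2^\kappa$, the subsets of $\kappa^+$ of cardinality $\kappa$ can be listed as $(S_\xi)_{\xi<\kappa^+}$.

We construct a group $G$ with a malnormal chain $(G_\gamma)_{\gamma<\kappa^+}$. Each $G_\gamma$ will have cardinality $\kappa$, no involutions, and underlying set contained in $\kappa^+$. At limit stages we take unions.

Suppose that $\gamma$ is even and $G_\gamma$ has been constructed. If $\kappa>\w$, call a subgroup of $G_\gamma$ {\em small} if it has cardinality $<\kappa$. If $\kappa=\w$, call it {\em small} if it is malnormal, meets only finitely many levels, and is generated by $G_0$ and a finite set. For $\kappa=\w$ we assume inductively that every finite subset of $G_\gamma$ lies in a small subgroup. This is true for $\gamma=0$ and passes to limits. In either case, the union of a small subgroup and a finite set lies in a small subgroup.

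\begin{lemma}\label{l:triple}
Let $H\le G_\gamma$ be small, let $c\in H$, and let $S\subseteq G_\gamma$ meet $\kappa$ many levels. Then $(a,b,dc^{-1})$ is $H$-Sidon for some $a,b,d\in S$.
\end{lemma}

\begin{proof}
It suffices to find an $H$-generic element in $S$ for every small $H$. Indeed, we can then choose $a,b,d$ successively, enlarging the small subgroup each time, and apply Lemma~\ref{l:Sidon}(1). If $\kappa=\w$, any element of $S\setminus H$ works, by Lemma~\ref{l:basic}(3).

Let $\kappa>\w$. A non-generic element $a$ solves an equation $a^{-1}ha=h'$ with $h,h'\in H\setminus\{e\}$, or an equation $aha=h'$ with $h,h'\in H$. Let $a,a'$ solve the same equation, where $\ell(a)<\ell(a')$. We check that $\ell(a')\in\ell[H]$.

In the first case $a'a^{-1}$ commutes with $h$, so $\ell(a')=\ell(a'a^{-1})=\ell(h)$. In the second case $h(aa'^{-1})h^{-1}=a^{-1}a'$, so $\ell(h)\le\ell(a')$ by malnormality. If this inequality is strict, then $\ell(a')=\ell(a'h)=\ell((a'h)^2)=\ell(h'h)$.

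Thus each equation has solutions on at most one level outside $\ell[H]$. So the non-generic elements meet fewer than $\kappa$ levels.
\end{proof}

Let $T_\gamma$ and $T_{\gamma+1}$ be two new sets of twelve letters. A {\em task} is a quadruple $(\e,w,S,c)$ in which
\begin{itemize}
\item $\e\in\{0,1\}$, $c\in G_\gamma$, and $w$ is a group word over $G_\gamma\cup T_\gamma\cup T_{\gamma+\e}$;
\item $S\in\{S_\xi:\xi<\gamma\}$ is a subset of $G_\gamma$ that meets $\kappa$ many levels.
\end{itemize}
List the tasks as $(\e_i,w_i,S^i,c_i)_{i<\kappa}$, repeating each one $\kappa$ times. Define a continuous increasing sequence $(H_j)_{j\le\kappa}$, starting with $H_0=\{e\}$. Let $H_{2i+1}$ be a small subgroup containing $H_{2i}$, $c_i$, and the letters of $w_i$ that belong to $G_\gamma$. Choose $a_i,b_i,d_i\in S^i$ such that $(a_i,b_i,d_ic_i^{-1})$ is $H_{2i+1}$-Sidon. Let $H_{2i+2}$ be a small subgroup containing these elements and $H_{2i+1}$. For $\kappa>\w$ we always take the subgroups generated by the listed elements, so that $|H_j|\le|j|+\w$. Clearly $H_\kappa=G_\gamma$. If there are no tasks, take any such sequence of small subgroups with union $G_\gamma$, and make only covering steps below.

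Build a tower $(L_j)_{j\le\kappa}$ over $(H_j)_{j\le\kappa}$ with generators $T_\gamma$. The step from $j$ to $j+1$ is a covering step unless $j=2i+1$ and $\e_i=0$. In that case let $x$ be the value of $w_i$ in $L_j$. If $x\in H_j$, make a free step. Otherwise use Lemma~\ref{l:six} to obtain
\begin{equation}\label{eq:six}
xa_ixb_ixd_i=c_i.
\end{equation}
Put $G_{\gamma+1}=L_\kappa$.

Next build a tower with generators $T_{\gamma+1}$ over the sequence $\{e\}\le L_0\le L_1\le\dots\le L_\kappa$. All its steps are covering steps, except those over the pairs $L_j\le L_{j+1}$ with $j=2i+1$ and $\e_i=1$. At such a step let $x$ be the value of $w_i$. If $x\in L_j$, make a free step. Otherwise impose \eqref{eq:six}. This is possible because the triple is $L_j$-Sidon, by Lemma~\ref{l:Sidon}(2). Let $G_{\gamma+2}$ be the top of this tower, and rename the new elements as ordinals below $\kappa^+$.

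By Lemma~\ref{l:tower}, $G_\gamma$ and $G_{\gamma+1}$ are malnormal in $G_{\gamma+2}$. If $\kappa=\w$ and $0<j<\w$, the same lemma shows that the term $\langle H_j\cup T_\gamma\cup T_{\gamma+1}\rangle$ of the second tower is malnormal in $G_{\gamma+2}$ and meets $G_\gamma$ in $H_j$. So these terms are small, and the inductive assumption is preserved. This completes the construction. Clearly $|G|=\kappa^+$.

\begin{lemma}
The group $G$ is $6$-Shelah.
\end{lemma}

\begin{proof}
Let $A\subseteq G$ have cardinality $\kappa^+$ and let $c\in G$. Choose $S_\xi\subseteq A$ meeting $\kappa$ many levels. There is an even $\gamma>\xi$ such that $S_\xi\cup\{c\}\subseteq G_\gamma$ and $A$ contains some $x\in G_{\gamma+\e+1}\setminus G_{\gamma+\e}$ with $\e\in\{0,1\}$. Let $w$ be a word over $G_\gamma\cup T_\gamma\cup T_{\gamma+\e}$ with value $x$. Then $(\e,w,S_\xi,c)$ is a task, and \eqref{eq:six} gives $c\in A^6$.
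\end{proof}

\begin{lemma}
Each $G_\gamma$ is polybounded in $G$, but $G$ is not polybounded.
\end{lemma}

\begin{proof}
Let $\gamma$ be even. Each $g\in G_\gamma\setminus\{e\}$ lies in some set $H_{j+1}\setminus H_j\subseteq L_{j+1}\setminus L_j$. At least one of the two corresponding steps is a covering step. So $G_\gamma\subseteq\{e\}\cup W_{T_\gamma}\cup W_{T_{\gamma+1}}$.

Given finitely many algebraic sets, choose an even $\gamma$ such that $G_\gamma$ contains their constants and there are tasks at stage $\gamma$. For cofinally many $i<\kappa$ we have $\e_i=0$ and $w_i$ is empty. Choose such an $i$ with all the constants in $H_{2i+1}$. The corresponding step is free, and Lemma~\ref{l:free}(2) provides an element outside the given sets.
\end{proof}

Lemma~\ref{l:top} now completes the proof of Theorem~\ref{t:6}.

\section{An $8$-Shelah group in ZFC}\label{s:8}

Here we prove Theorem~\ref{t:8}, so $\kappa$ is regular. A function $\rho:[\kappa^+]^2\to\kappa$ is {\em subadditive} if for all $\alpha<\beta<\gamma$
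$$\rho(\alpha,\gamma)\le\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\}\quad\text{and}\quad\rho(\alpha,\beta)\le\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}.$$

\begin{lemma}\label{l:color}
There are a subadditive $\rho:[\kappa^+]^2\to\kappa$ and a coloring $\chi:[\kappa^+]^2\to\kappa^+$ with the following properties.
\begin{enumerate}
\item Let $E\subseteq\kappa^+$ be unbounded, $0<\tau<\kappa^+$ and $i<\kappa$. Then there are $\alpha\in E$, $j>i$ and an unbounded $E'\subseteq E\setminus(\alpha+1)$ such that $\chi(\alpha,\gamma)=\tau$ and $\rho(\alpha,\gamma)=j$ for all $\gamma\in E'$.
\item If $\gamma$ is even and $\alpha<\gamma$, then $\rho(\alpha,\gamma)=\rho(\alpha,\gamma+1)$ and $0\in\{\chi(\alpha,\gamma),\chi(\alpha,\gamma+1)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[\S4]{PR}, there are a subadditive $\rho_0:[\kappa^+]^2\to\kappa$ and a map $\chi_0:[\kappa^+]^2\to\kappa^+\times\kappa^+$ with the following property. For every unbounded $E\subseteq\kappa^+$ there are unboundedly many $\eta<\kappa^+$ such that, whenever $\eta\le\delta<\kappa^+$, $\sigma\in\eta\times\eta$ and $i<\kappa$, some $\xi\in E\cap\eta$ satisfies $\chi_0(\xi,\delta)=\sigma$ and $\rho_0(\xi,\delta)>i$. By the pigeonhole principle, $\xi$ and $\rho_0(\xi,\delta)$ can be taken constant on an unbounded set of $\delta\in E$.

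Let $\alpha=2\xi+\e'$ and $\gamma=2\delta+\e$ with $\xi<\delta$. Put $\rho(\alpha,\gamma)=\rho_0(\xi,\delta)$. Put $\chi(\alpha,\gamma)=\tau$ if $\chi_0(\xi,\delta)$ has the form $(\tau,\e)$, and $\chi(\alpha,\gamma)=0$ otherwise. On the pairs $(2\delta,2\delta+1)$ let both functions be $0$. Subadditivity and (2) follow directly. For (1), first shrink $E$ to ordinals of one parity $\e$, and then use $\sigma=(\tau,\e)$.
\end{proof}

Well-order each $\gamma<\kappa^+$ by letting $\xi<_\gamma\xi'$ if $(\rho(\xi,\gamma),\xi)$ precedes $(\rho(\xi',\gamma),\xi')$ lexicographically. The initial segments of this order, including $\gamma$ itself, are called {\em $\gamma$-segments}. A set $I\subseteq\kappa^+$ is {\em coherent} if $I\cap\beta$ is a $\beta$-segment for every $\beta\in I$.

\begin{lemma}\label{l:coherent}
Every $\gamma$-segment $I$ is coherent.
\end{lemma}

\begin{proof}
Let $\beta\in I$, $\xi'\in I\cap\beta$ and $\xi<_\beta\xi'$. If $\rho(\xi,\beta)\le\rho(\beta,\gamma)$, then $\rho(\xi,\gamma)\le\rho(\beta,\gamma)$, and so $\xi<_\gamma\beta$. Otherwise both $\rho(\xi,\beta)$ and $\rho(\xi',\beta)$ exceed $\rho(\beta,\gamma)$. Subadditivity then gives $\rho(\xi,\gamma)=\rho(\xi,\beta)$ and $\rho(\xi',\gamma)=\rho(\xi',\beta)$, so $\xi<_\gamma\xi'$. In both cases $\xi\in I$.
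\end{proof}

Let $G_0$ be the given torsion-free group, and let $T_\gamma$, for $\gamma<\kappa^+$, be disjoint sets of twelve new letters. We consider group words over $G_0\cup\bigcup_\gamma T_\gamma$. An {\em index} of a word is an ordinal $\gamma$ such that a letter of $T_\gamma$ occurs in it. For each $\gamma$, list the words with all indices $\le\gamma$ as $(w_{\gamma,s})_{s<\kappa}$. Use the ordinals $\tau$ with $2\le\tau<\kappa^+$ as codes for the triples $(s,p,q)$, where $s<\kappa$ and $p,q$ are words.

We construct a group $G$ generated by these letters. Write $G(I)$ for the subgroup generated by $G_0\cup\bigcup_{\beta\in I}T_\beta$, and put $G_\gamma=G(\gamma)$. At limit stages take unions. Given $G_\gamma$, let $G_{\gamma+1}$ be the top of a tower with generators $T_\gamma$ over the sequence consisting of $\{e\}$ and the groups $G(I)$, where $I$ runs through the $\gamma$-segments.

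The first step, over $\{e\}\le G_0$, is a covering step. Each other step corresponds to an ordinal $\alpha<\gamma$ and is called the {\em step $(\alpha,\gamma)$}. For $I=\{\xi:\xi<_\gamma\alpha\}$, it amalgamates
$$L=G(I\cup\{\gamma\})\quad\text{and}\quad K=G(I\cup\{\alpha\})\quad\text{over}\quad H=G(I).$$
It is chosen by the following rules.
\begin{itemize}
\item If $\chi(\alpha,\gamma)=0$, make a covering step.
\item Suppose that $\chi(\alpha,\gamma)$ codes $(s,p,q)$, where $p,q$ have their indices in $I$, the word $w_{\gamma,s}$ has its indices in $I\cup\{\gamma\}$, and $w_{\alpha,s}$ has its indices in $I\cup\{\alpha\}$. If the hypotheses of Lemma~\ref{l:eight} hold for the values of $p$, $q$, $x=w_{\gamma,s}$ and $a=w_{\alpha,s}$, use that lemma.
\item In all other cases, in particular if $\chi(\alpha,\gamma)=1$, make a free step.
\end{itemize}
By Lemma~\ref{l:tower}, the group $G$ is torsion-free and $(G_\gamma)_{\gamma<\kappa^+}$ is a malnormal chain. Also $|G_\gamma|\le\kappa$ and $|G|=\kappa^+$.

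\begin{lemma}\label{l:structure}
Let $I$ be coherent.
\begin{enumerate}
\item $G(I)\cap G_\delta=G(I\cap\delta)$ for every $\delta<\kappa^+$.
\item Suppose that $\alpha\notin I$ and $I\cup\{\alpha\}$ is coherent. Then $G(I)$ is malnormal in $G(I\cup\{\alpha\})$, and every $G(I\cap\alpha)$-separated family in $G((I\cap\alpha)\cup\{\alpha\})$ is $G(I)$-separated.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both statements for $I\cap\nu$ in place of $I$, by induction on $\nu$. Item (1) is trivial for $\nu=\delta$. Item (2) holds for $\nu=\alpha$ by Lemma~\ref{l:tower}(2). Limit stages are immediate, so it remains to pass from $\nu=\beta\in I$ to $\beta+1$. Put $J=I\cap\beta$.

For (1), Lemma~\ref{l:tower}(3) gives $G(J\cup\{\beta\})\cap G_\beta=G(J)$. For (2), both $J$ and $J\cup\{\alpha\}$ are $\beta$-segments. So the step $(\alpha,\beta)$ has $H=G(J)$, $K=G(J\cup\{\alpha\})$ and $L=G(J\cup\{\beta\})$. Now apply the inductive hypothesis together with (A2) and (A4).
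\end{proof}

\begin{lemma}
The group $G$ is $8$-Shelah.
\end{lemma}

\begin{proof}
Let $A\subseteq G$ have cardinality $\kappa^+$. Fix $c\in G$ and a word representing it. By the pigeonhole principle there are $s,i<\kappa$ and an unbounded set $E\subseteq\kappa^+$, lying above the indices of $c$, such that for every $\gamma\in E$:
\begin{itemize}
\item the value $x_\gamma$ of $w_{\gamma,s}$ belongs to $A\setminus G_\gamma$;
\item every index $\xi\ne\gamma$ of $w_{\gamma,s}$ or of $c$ satisfies $\rho(\xi,\gamma)\le i$.
\end{itemize}
Let $\beta<\gamma$ be in $E$ with $\rho(\beta,\gamma)>i$. All the indices $\xi$ just mentioned precede $\beta$ in $<_\gamma$. By subadditivity, so do the indices of $w_{\beta,s}$ other than $\beta$. Using Lemma~\ref{l:structure}(1), we see that at the step $(\beta,\gamma)$
\begin{equation}\label{eq:position}
c\in H,\qquad H\cap G_{\beta+1}\subseteq G_\beta,\qquad x_\gamma\in L\setminus H,\qquad x_\beta\in K\setminus H.
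\end{equation}

Apply Lemma~\ref{l:color}(1) twice with $\tau=1$. We obtain unbounded sets $E\supseteq E_1\supseteq E_2$, ordinals $\beta_1\in E$ and $\beta_2\in E_1$, and $i<j_1<j_2$ with the following property: for $k\in\{1,2\}$ and $\gamma\in E_k$, we have $\beta_k<\gamma$ and $\rho(\beta_k,\gamma)=j_k$, and the step $(\beta_k,\gamma)$ is free. Put
$$p=x_{\beta_1},\qquad q=x_{\beta_2}c^{-1},\qquad B=\langle p,q\rangle.$$

\begin{claim}\label{cl:B}
The group $B$ is free on $p,q$. Moreover, $\langle p\rangle\cap G_{\beta_1}=\{e\}$ and $B\cap G_{\beta_2}=\langle p\rangle$.
\end{claim}

\begin{proof}
As $G$ is torsion-free, Lemma~\ref{l:basic}(2) shows that the nonzero powers of $p$ lie outside $G_{\beta_1}$, and those of $q$ lie outside $G_{\beta_2}$. By \eqref{eq:position}, at the free step $(\beta_1,\beta_2)$ these powers lie in $K\setminus H$ and $L\setminus H$, respectively. The normal form theorem gives $B=\langle p\rangle*\langle q\rangle$ and $B\cap K=\langle p\rangle$. Finally, $(L*_HK)\cap G_{\beta_2}=K$ by Lemma~\ref{l:tower}(3).
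\end{proof}

\begin{claim}\label{cl:sep}
Let $\delta\in E_2$ and $x\in\{x_\delta,x_\delta^{-1}\}$. For every $\delta$-segment $J$ containing $\beta_2$, the family $\Sigma(x,B)$ lies in $G(J\cup\{\delta\})$ and is $G(J)$-separated.
\end{claim}

\begin{proof}
At the free step $(\beta_1,\delta)$ we have $\langle p\rangle\le K$ and $\langle p\rangle\cap H=\{e\}$, by \eqref{eq:position} and Claim~\ref{cl:B}. So $\Sigma(x,\langle p\rangle)$ is $K$-separated by Lemma~\ref{l:free}(1). By Lemma~\ref{l:tower}(3), it is still $H$-separated at the later free step $(\beta_2,\delta)$. At that step $B\le K$ and $B\cap H=\langle p\rangle$, again by \eqref{eq:position} and Claim~\ref{cl:B}. A second application of Lemmas~\ref{l:free}(1) and \ref{l:tower}(3) finishes the proof.
\end{proof}

By Lemma~\ref{l:color}(1), there are $\alpha<\gamma$ in $E_2$ such that $\rho(\alpha,\gamma)>j_2$ and $\chi(\alpha,\gamma)$ codes $(s,w_{\beta_1,s},w_{\beta_2,s}c^{-1})$. The segment $I=\{\xi:\xi<_\gamma\alpha\}$ contains $\beta_1$, $\beta_2$ and all other indices of these two words. By Lemma~\ref{l:coherent}, the sets $I$ and $I\cup\{\alpha\}$ are coherent. In particular, $I\cap\alpha$ is an $\alpha$-segment containing $\beta_2$.

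By Claim~\ref{cl:sep}, the family $\Sigma(x_\gamma,B)$ is $G(I)$-separated and $\Sigma(x_\alpha^{-1},B)$ is $G(I\cap\alpha)$-separated. By Lemma~\ref{l:structure}(2), the latter family is $G(I)$-separated too, and $G(I)$ is malnormal in $G(I\cup\{\alpha\})$. Therefore the step $(\alpha,\gamma)$ used Lemma~\ref{l:eight}, and
\[c=x_\gamma x_\alpha\,x_\gamma x_\alpha\,x_{\beta_1}\,x_\gamma x_\alpha\,x_{\beta_2}\in A^8.\qedhere\]
\end{proof}

\begin{lemma}
Each $G_\gamma$ is polybounded in $G$, but $G$ is not polybounded.
\end{lemma}

\begin{proof}
Let $\gamma$ be even and $g\in G_\gamma\setminus\{e\}$. If $g\in G_0$, then $g\in W_{T_\gamma}$. Otherwise $g\in K\setminus H$ at some step $(\alpha,\gamma+1)$. The orders $<_\gamma$ and $<_{\gamma+1}$ agree on $\gamma$. So Lemma~\ref{l:structure}(1) shows that $\alpha<\gamma$, and that $g\in K\setminus H$ at the step $(\alpha,\gamma)$ as well. One of these two steps is a covering step, by Lemma~\ref{l:color}(2). Hence $G_\gamma\subseteq\{e\}\cup W_{T_\gamma}\cup W_{T_{\gamma+1}}$.

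The constants of finitely many algebraic sets lie in $G(F)$ for some finite set $F$. Choose $i<\kappa$ and an unbounded set $E$ above $F$ such that $\rho(\xi,\gamma)\le i$ for all $\xi\in F$ and $\gamma\in E$. Lemma~\ref{l:color}(1) gives a free step $(\alpha,\gamma)$ with $\gamma\in E$ and $\rho(\alpha,\gamma)>i$. At this step $G(F)\subseteq H$, and $K\ne H$ by Lemma~\ref{l:structure}(1). By Lemma~\ref{l:free}(2), the given sets do not cover $G$.
\end{proof}

Together with Lemma~\ref{l:top}, this proves Theorem~\ref{t:8}.

\section{The lower bounds}\label{s:lower}

\begin{lemma}\label{l:reduction}
Let $\Gamma$ be an $n$-Shelah group of regular uncountable cardinality $\lambda$, with center $Z$. Then $G=\Gamma/Z$ is an $n$-Shelah group of cardinality $\lambda$. Its nontrivial conjugacy classes have cardinality $\lambda$, and it has a malnormal chain $(G_\alpha)_{\alpha<\lambda}$ of subgroups of cardinality $<\lambda$.
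\end{lemma}

\begin{proof}
An abelian group of cardinality $\lambda$ contains a direct sum of $\lambda$ nontrivial cyclic groups, so it is not J\'onsson. Hence $Z\ne\Gamma$ and $|Z|<\lambda$. It follows that $G$ has cardinality $\lambda$ and is $n$-Shelah. If $gZ$ is central in $G$, then $x\mapsto[g,x]$ is a homomorphism $\Gamma\to Z$. Its kernel has cardinality $\lambda$ and so equals $\Gamma$. Thus $G$ has trivial center.

The centralizer of a nontrivial element of $G$ is therefore a proper subgroup, and has cardinality $<\lambda$. This gives the claim about conjugacy classes. It also shows that for a subgroup $H$ of cardinality $<\lambda$, fewer than $\lambda$ elements $x$ satisfy $H\cap xHx^{-1}\ne\{e\}$. Adjoining these elements and repeating $\w$ times, we embed $H$ in a malnormal subgroup of cardinality $<\lambda$. The chain is now built by recursion.
\end{proof}

Fix a group $G$ and a chain as in this lemma. Fix also $c,g\in G\setminus\{e\}$, and let $d\in\{2,3,\dots,\infty\}$ be the order of $g$. If $x\notin G_0$ is a conjugate of $g$, then $\ell(x)=\alpha+1$ for some $\alpha$, and we put $H_x=G_\alpha$. Let $F(x)$ be the set of entries of the pairs $(u,v)\in H_x\times H_x$ that solve one of the equations
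$$x^iux^jv=e\quad(0<i,j<\min\{d,8\}),\qquad\qquad xuxvx=c.$$
By Lemma~\ref{l:basic}, each equation has at most one solution. So $F(x)$ is finite.

By the $\Delta$-system lemma, there are $\lambda$ conjugates $x$ of $g$, on distinct levels, for which the sets $F(x)$ form a $\Delta$-system. Choose $G_\beta$ containing its root and $c$. The sets $F(x)\setminus G_\beta$ are pairwise disjoint, so each $G_\alpha$ meets fewer than $\lambda$ of them. By recursion we can select a set $A\subseteq G\setminus G_\beta$ of $\lambda$ many of these conjugates such that
$$F(x)\cap G_{\ell(a)}\subseteq G_\beta\quad\text{whenever $a,x\in A$ and $\ell(a)<\ell(x)$.}$$

We call the elements of $A$ {\em letters} and order them by level. From now on, words contain no inverses of letters. A nontrivial product of at most two letters has the level of its highest factor. This has two consequences:
\begin{itemize}
\item[(L1)] a nontrivial product of at most two letters lower than $x\in A$ does not lie in $F(x)$;
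\item[(L2)] a product of two letters is not a letter.
\end{itemize}
A {\em reduced relation} is a nonempty cyclic word with value $e$ that contains no block of $d$ equal consecutive letters. If $e\in A^n$, then by deleting such blocks we reach either the empty word, in which case $d$ divides $n$, or a reduced relation.

\begin{lemma}\label{l:shape}
A reduced relation of length $\le7$ has the form $x^kuxvxw$, where $k\in\{1,2\}$ and $u,v,w$ are nonempty words in letters lower than $x$. In particular, its length is $6$ or $7$.
\end{lemma}

\begin{proof}
Let $x$ be the highest letter. It forms at most three maximal blocks. If there is one block $x^i$, then $x^i\in H_x$ with $0<i<d$, contrary to Lemma~\ref{l:basic}(2). If there are two, then the relation is $x^iux^jv$, and the values of $u,v$ lie in $F(x)$. One of $u,v$ has length $\le2$, and its value is nontrivial because the relation is reduced. This contradicts (L1).
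\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:5}]
Suppose that there is a $5$-Shelah group of infinite cardinality $\lambda$.

First let $\lambda$ be regular and uncountable, and take $G$, $c$, $g$, $A$ as above. Since $e\in A^5$, Lemma~\ref{l:shape} gives $d=5$. As $g$ was arbitrary, $G$ has no involutions. Now write $c$ as a product of five letters, and let the highest letter $x$ occur $m$ times. The case $m=1$ contradicts $x\notin H_x$. The case $m=2$ contradicts Lemma~\ref{l:basic}(3), and $m=5$ gives $c=e$. So $m\in\{3,4\}$, and at most two lower letters occur.

Append $c^{-1}$ to obtain a cyclic word with value $e$, and count the maximal blocks of $x$ in it. One block is impossible by Lemma~\ref{l:basic}(2). If there are two blocks, then one of the gaps between them consists of one or two letters and has its value in $F(x)$. If there are three, then the product is $xaxbx=c$, and $a\in F(x)$. Both cases contradict (L1).

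Now let $\lambda$ be singular and strong limit, and let $G$ be the given group. We use the following consequence of the canonization lemma \cite[\S28]{EHMR}: if a function $f$ on the $5$-tuples from $G$ has fewer than $\lambda$ values, then there is a set $A\subseteq G$ of cardinality $\lambda$ on whose tuples $f$ takes at most $\cf(\lambda)$ values. Choose $C\subseteq G$ with $|C|=\cf(\lambda)^+$. Let $f$ send a tuple to its product if that product lies in $C$, and to $e$ otherwise. Then $C\not\subseteq A^5$, a contradiction.

For $\lambda=\w$, which is Protasov's case, use the same $f$ with a finite set $C$ of more than $5^5$ elements. By Ramsey's theorem there is an infinite set on which $f$ depends only on the order pattern of the tuple, and so takes at most $5^5$ values.
\end{proof}

For relations of length $6$ and $7$ we need one more consequence of Lemma~\ref{l:basic}(1):
\begin{itemize}
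\item[(L3)] for $x\in A$ and $0<k<d$, a solution $(u,v,w)$ in $H_x$ of the equation $x^kuxvxw=e$ is determined by any one of its three coordinates.
\end{itemize}
Indeed, $u$ determines $vxw$, $v$ determines $wx^ku$, and $w$ determines $uxv$.

\begin{proof}[Proof of Theorem~\ref{t:7}]
We use the following consequence of PFA, due to Todor\v cevi\'c \cite{Tod} and to Abraham, Cummings and Smyth \cite{ACS}: if a coloring of $[\w_1]^2$ uses each color at most twice, then it is injective on the pairs from some uncountable set.

Let $\Gamma$ be a $7$-Shelah group of cardinality $\w_1$, and take $G=\Gamma/Z$, $g$, $A$ as above. For $x\in A$ define a graph on the lower letters. Join two distinct letters if both are coordinates of one solution of $x^kuxvxw=e$ in $H_x$, where $k\le 2$ and $0<k<d$. By (L3), all degrees are at most $12$. So the edges can be split into matchings $\mathcal M_{x,1},\dots,\mathcal M_{x,23}$.

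For a fixed $r$, color the pairs of letters so that the only coincidences are between $\{a,x\}$ and $\{b,x\}$ for $\{a,b\}\in\mathcal M_{x,r}$. Applying the quoted theorem $23$ times, we shrink $A$ to an uncountable set that contains no edge of the graph of any of its elements.

Consider a reduced relation $x^kuxvxw$ of length $6$ or $7$ in the new set $A$. At least two of $u,v,w$ are single letters, and all single letters among them equal the same letter $a$. If $k=2$, the relation reads $x(xa)^3=e$. Then $x$ commutes with $xa$ and hence with $a$, contrary to Lemma~\ref{l:basic}(2). If $k=1$, we may rotate the relation so that $u=v=a$. Both $(a,a,w)$ and $(a,w,a)$ are then solutions, so $w$ has value $a$ by (L3). By (L2), $w$ is the letter $a$. Thus every reduced relation of length $\le7$ has the form $(xa)^3$.

It follows that a word of length $7$ with value $e$ is the seventh power of a letter, and that $d=7$ if such a word exists. Since $e\in A^7$ and $g$ was arbitrary, $G$ satisfies the identity $x^7=e$.

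Lift $A$ bijectively to a set $\tilde A$ of conjugates of one element $\tilde g\in\Gamma$. The element $\tilde g^7$ is central, so it is the seventh power of each member of $\tilde A$. Hence $Z=Z\cap\tilde A^7=\{\tilde g^7\}$. Thus $Z$ is trivial, and $\Gamma=G$ satisfies $x^7=e$.

If $\Gamma$ were $6$-Shelah, then $e\in A^6$ would give distinct letters $x,a$ with $(xa)^3=e$. Together with $(xa)^7=e$, this yields $xa=e$, which is impossible.
\end{proof}

\section{Some remarks and open problems}\label{s:final}

The restriction on the embedded group in Theorem~\ref{t:6} is necessary.

\begin{proposition}\label{p:inv}
A simple $7$-Shelah group of regular uncountable cardinality has no involutions.
\end{proposition}

\begin{proof}
Suppose that $g$ is an involution, and take $A$ as in Section~\ref{s:lower}, with $d=2$. Since $e\in A^7$, Lemma~\ref{l:shape} gives a relation $xaxbxw=e$, where $a,b$ are letters and $w$ is a product of two letters. Inverting and rotating it, we get $xaxw^{-1}xb=e$. By (L3) we have $w=b$, contrary to (L2).
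\end{proof}

By Theorem~\ref{t:6}, if no infinite $6$-Shelah group exists, then $2^\kappa>\kappa^+$ for every infinite cardinal $\kappa$. Theorem~\ref{t:7} concerns only the cardinality $\w_1$, so it leaves the following open.

\begin{problem}
Does {\rm ZFC} prove that a $6$-Shelah group of some infinite cardinality exists?
\end{problem}

A group of exponent $7$ as in Theorem~\ref{t:7} would contain an infinite $2$-generated subgroup. Indeed, it has a proper nontrivial malnormal subgroup, while a finite $7$-group has none. So under PFA, a $7$-Shelah group of cardinality $\w_1$ can exist only if the free Burnside group $B(2,7)$ is infinite.

\begin{problem}
Does {\rm PFA} exclude all $7$-Shelah groups of cardinality $\w_1$?
\end{problem}

Theorem~\ref{t:5} answers Banakh's question on $4$-Shelah groups under GCH. In ZFC it reduces that question to the following one.

\begin{problem}
Can a $4$-Shelah or $5$-Shelah group have a singular cardinality that is not strong limit?
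\end{problem}

\end{document}
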